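\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Eb}{\mathbf E}
\newcommand{\eb}{\mathbf e}
\newcommand{\cc}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the local test for global extrema]{A short proof of the local test for global extrema in the dispersion relation of a periodic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

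\begin{document}

\begin{abstract}
Berkolaiko, Canzani, Cox and Marzuola showed that, on a periodic graph with one crossing edge per generator, a critical point of a band function is a global extremum if a certain Hermitian matrix computed at that point is semidefinite. We derive their theorem, in full generality, from one identity between quadratic forms and a dimension count. No comparison operator or inertia formula is needed, and eigenvectors vanishing at one end of a crossing edge require no separate treatment. Their companion theorem for real operators then follows from an explicit null vector of the test matrix. The same identity disproves their conjecture that the test is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

In a tight-binding model, a crystal is described by a periodic self-adjoint operator $H$ on a $\ZZ^d$-periodic graph $\Gamma$. Floquet--Bloch theory \cite{Kuc} replaces $H$ by a family of $N\times N$ Hermitian matrices $T(\alpha)$, where $\alpha\in\TT^d=\RR^d/(2\pi\ZZ)^d$ is the quasimomentum and $N$ is the size of a fundamental domain. As $\alpha$ varies, the $n$-th smallest eigenvalue
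\[
  \lambda(\alpha):=\lambda_n\big(T(\alpha)\big)
\]
sweeps out the $n$-th spectral band of $H$. Finding the edges of this band is a global optimization problem, and its solution need not lie at a symmetry point of the torus \cite{HKSW}. Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM} discovered that on the following graphs a band edge can be certified by a computation at a single point.

\begin{definition}\label{def:crossing}
A connected $\ZZ^d$-periodic graph has \emph{one crossing edge per generator} if, for some fundamental domain $F$, exactly $2d$ edges join $F$ to its complement.
\end{definition}

Up to translation these are $d$ edges, called the \emph{crossing edges}; see Section~\ref{sec:defs}. The square, honeycomb and Lieb lattices are examples.

Let $\lambda^\circ:=\lambda(\alpha^\circ)$ be a simple eigenvalue of $T(\alpha^\circ)$, with unit eigenvector $f$. Keeping $f$ fixed under differentiation, put
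\begin{equation}\label{eq:ABO}
  A:=T(\alpha^\circ)-\lambda^\circ,\qquad
  B:=D\big(T(\alpha)f\big)\big|_{\alpha^\circ},\qquad
  \Omega:=\tfrac12\Hess\langle f,T(\alpha)f\rangle\big|_{\alpha^\circ}.
\end{equation}
These matrices have sizes $N\times N$, $N\times d$ and $d\times d$. The test matrix is
\begin{equation}\label{eq:W}
  W:=\Omega-B^*A^+B,
\end{equation}
where $A^+$ is the Moore--Penrose pseudoinverse: it annihilates $f$ and inverts $A$ on $f^\perp$. The matrix $W$ is Hermitian, and $2\Re W$ is the Hessian of $\lambda$ at $\alpha^\circ$. Our purpose is to give short proofs of the two main results of \cite{BCCM}.

\begin{theorem}[{\cite[Theorem 1.2]{BCCM}}]\label{thm:I}
Let $H$ be a periodic self-adjoint operator on a $\ZZ^d$-periodic graph with one crossing edge per generator. Let $\alpha^\circ$ be a critical point of $\lambda$ at which the eigenvalue is simple, and assume that there is no crossing edge on which $f$ vanishes at both ends.
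\begin{enumerate}
\item If $W\geq0$, then $\lambda(\alpha)\geq\lambda(\alpha^\circ)$ for all $\alpha\in\TT^d$.
\item If $W\leq0$, then $\lambda(\alpha)\leq\lambda(\alpha^\circ)$ for all $\alpha\in\TT^d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{BCCM}}]\label{thm:II}
In the setting of Theorem~\ref{thm:I}, let $H$ be real and let $\alpha^\circ$ be a local minimum (maximum) of $\lambda$. Then it is a global minimum (maximum), provided one of the following holds:
\begin{enumerate}
\item $\alpha^\circ$ is a \emph{corner point}, that is, $\alpha^\circ\in\{0,\pi\}^d$;
\item $d\leq2$;
\item $d=3$ and $\Hess\lambda(\alpha^\circ)$ is non-degenerate.
\end{enumerate}
\end{theorem}

It was conjectured in \cite[Section 5.1.3]{BCCM} that both implications in Theorem~\ref{thm:I} can be reversed. As a by-product of our proof we show that they cannot (Proposition~\ref{prop:counter}).

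The only earlier proof of Theorem~\ref{thm:I} known to us is the original one. It compares $T(\alpha)-\lambda^\circ$ with an auxiliary operator $S$, the compression of $A-B\Omega^+B^*$ to a subspace determined by the zeros of $f$. The comparison uses Weyl and Cauchy interlacing and distinguishes three kinds of crossing edges \cite[Lemmas 2.7 and 3.5]{BCCM}. The inertia of $S$ is then related to that of $W$ by two applications of an extension of Haynsworth's formula \cite{Hay} to singular blocks \cite[Lemma 3.7 and Theorem A.1]{BCCM}. Much of this work is caused by the fact that $\Omega$ is singular when $f$ vanishes at an end of a crossing edge.

For invertible $\Omega$, the index formula was extended to operators on Hilbert spaces by Berkolaiko and Kuchment \cite{BK}. Hessians and Morse indices of band functions are also computed in \cite{Ber,CdV,ABG,BBG}, and Faust and Sottile \cite{FS} show algebraically that local extrema are global for two particular families of graphs.

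\subsection*{Idea of the proof and plan of the paper}
We compare $T(\alpha)$ directly with $T(\alpha^\circ)$, and never invert $\Omega$. For each $\alpha$ we write down linear maps $x\mapsto y\in\CC^N$ and $x\mapsto z\in\CC^d$ such that
\begin{equation}\label{eq:identity}
  \big\langle x,(T(\alpha)-\lambda^\circ)x\big\rangle
  =\langle y,Ay\rangle+\langle z,Wz\rangle
  \qquad\text{for all }x\in\CC^N.
\end{equation}
If $W\geq0$, it follows that $T(\alpha)-\lambda^\circ$ has no more negative eigenvalues than $A$, which has $n-1$. This is Theorem~\ref{thm:I}(1). One may regard \eqref{eq:identity} as second order perturbation theory without a remainder. The real increment $\alpha-\alpha^\circ$ is replaced by the complex vector $z$, which is why the test involves $W$ and not just its real part.

Two familiar devices enter the proof of \eqref{eq:identity}. One is completing the square, which exploits the observation of \cite{BCCM} that $W$ is a Schur complement. The other is division by the eigenvector. This is the ground state substitution, applied to higher eigenvectors of graphs by Colin de Verdi\`ere \cite{CdV}, following Fiedler \cite{Fie}. The new step is the choice of $z$, in which we divide by $f$ at only \emph{one} end of each crossing edge. The hypothesis of Theorem~\ref{thm:I} permits exactly this.

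Section~\ref{sec:prelim} fixes notation and computes the derivatives. Theorems~\ref{thm:I} and~\ref{thm:II} are proved in Sections~\ref{sec:global} and~\ref{sec:real}, and Section~\ref{sec:examples} contains examples. Beyond elementary linear algebra, we use only the smooth dependence of a simple eigenvalue and its eigenvector on the matrix \cite[Chapter II]{Kato}.

\section{Notation and local behavior of $\lambda(\alpha)$}\label{sec:prelim}

The material in this section is standard; compare \cite[Section 2]{BCCM}. Inner products are linear in the second argument, $\{\eb_u\}$ is the standard basis of $\CC^F\cong\CC^N$, and $\Eb_{u,v}:=\eb_u\eb_v^*$.

\subsection{The matrix $T(\alpha)$}\label{sec:defs}

The graph $\Gamma$ is locally finite, and $\ZZ^d$ acts on it freely\footnote{In \cite{BCCM} the action is assumed to be faithful, which is equivalent for connected $\Gamma$. Indeed, if $g$ fixes a vertex, it permutes each finite ball around that vertex. Some positive power of $g$ then fixes $F$ pointwise and hence, by commutativity, all of $\Gamma$. Since $\ZZ^d$ has no torsion, $g$ is the identity.} with finitely many orbits of vertices. A fundamental domain $F$ contains one vertex of each orbit. The Hermitian matrix $(H_{u,v})$ is invariant under the action, and its off-diagonal entries are supported on the edges of $\Gamma$.

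The $2d$ edges in Definition~\ref{def:crossing} come in pairs of translates, $u_j\sim g_jv_j$ and $v_j\sim g_j^{-1}u_j$, where $u_j,v_j\in F$ and $j=1,\dots,d$. We call $u_j$ and $v_j$, which may coincide, the ends of the $j$-th crossing edge. By connectedness $g_1,\dots,g_d$ generate $\ZZ^d$, so they form a basis. In the dual coordinates on $\TT^d$, the Floquet--Bloch transform of $H$ is
\begin{equation}\label{eq:T}
  T(\alpha)=T_0+\sum_{j=1}^d\Big(h_je^{i\alpha_j}\Eb_{u_j,v_j}+\cc{h_j}e^{-i\alpha_j}\Eb_{v_j,u_j}\Big),
\end{equation}
where $T_0=(H_{u,v})_{u,v\in F}$ and $h_j=H_{u_j,g_jv_j}$. If $H$ is real, so are $T_0$ and the $h_j$.

By the chain rule, a linear change of coordinates with matrix $J$ replaces $W$ by $J^TWJ$, so it does not affect the conditions $W\geq0$ and $W\leq0$. In particular, we are free to replace $g_j$ by $g_j^{-1}$. This changes the sign of $\alpha_j$, conjugates $h_j$, and interchanges $u_j$ and $v_j$. Under the hypothesis of Theorem~\ref{thm:I} we may therefore assume that
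\begin{equation}\label{eq:orient}
  f_{v_j}\neq0,\qquad j=1,\dots,d.
\end{equation}

\subsection{Derivatives at a critical point}

Only the first of the following two formulas is needed for Theorem~\ref{thm:I}.

\begin{lemma}\label{lem:HF}
Let $\lambda^\circ$ be simple, and let $b_j$ be the $j$-th column of $B$. Then $\partial_j\lambda(\alpha^\circ)=\langle f,b_j\rangle$. If $\alpha^\circ$ is a critical point, then $\Hess\lambda(\alpha^\circ)=2\Re W$.
\end{lemma}

\begin{proof}
Fix $\eta\in\RR^d$. Along the line $\alpha^\circ+s\eta$ choose a smooth eigenvector $f(s)$ with $f(0)=f$ and $\langle f,f(s)\rangle=1$. Differentiating $(T-\lambda)f(s)=0$ at $s=0$ gives $Af'+B\eta=\lambda'f$, whence $\lambda'=\langle f,B\eta\rangle$. If $\lambda'=0$, then $f'=-A^+B\eta$. Differentiating twice and pairing with $f$ now gives
\[
  \lambda''=\langle f,T''f\rangle+2\langle B\eta,f'\rangle
  =2\langle\eta,W\eta\rangle=2\langle\eta,(\Re W)\eta\rangle.\qedhere
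\]
\end{proof}

Write $a_j:=h_je^{i\alpha_j^\circ}$. Differentiating \eqref{eq:T}, we find that
\begin{equation}\label{eq:b}
  b_j=ia_jf_{v_j}\eb_{u_j}-i\cc{a_j}f_{u_j}\eb_{v_j}
\end{equation}
and that $\Omega$ is diagonal, with entries $\omega_j:=-\Re\big(a_j\cc{f_{u_j}}f_{v_j}\big)$. At a critical point we have $0=\langle f,b_j\rangle=-2\Im\big(a_j\cc{f_{u_j}}f_{v_j}\big)$, a condition that appears in \cite[Lemma A.2]{BBW}. It has two consequences. First,
\begin{equation}\label{eq:omega}
  \omega_j=-a_j\cc{f_{u_j}}f_{v_j}=-\cc{a_j}f_{u_j}\cc{f_{v_j}}.
\end{equation}
Second, the columns of $B$ lie in $f^\perp$, where $AA^+$ is the identity, so
\begin{equation}\label{eq:range}
  AA^+B=B.
\end{equation}

\section{An exact identity: Proof of Theorem~\ref{thm:I}}\label{sec:global}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:I}, with the crossing edges oriented as in \eqref{eq:orient}.

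\begin{lemma}\label{lem:identity}
Given $\alpha\in\TT^d$ and $x\in\CC^N$, define
\begin{equation}\label{eq:yz}
  \zeta_j:=e^{i(\alpha_j-\alpha_j^\circ)}-1,\qquad
  z_j:=-i\zeta_j\frac{x_{v_j}}{f_{v_j}},\qquad
  y:=x+A^+Bz.
\end{equation}
Then $\big\langle x,(T(\alpha)-\lambda^\circ)x\big\rangle=\langle y,Ay\rangle+\langle z,Wz\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:range}, $\langle y,Ay\rangle=\langle x,Ax\rangle+2\Re\langle x,Bz\rangle+\langle z,B^*A^+Bz\rangle$. Therefore
\begin{equation}\label{eq:expand}
  \langle y,Ay\rangle+\langle z,Wz\rangle
  =\langle x,Ax\rangle+\sum_{j=1}^d\Big(2\Re\langle x,z_jb_j\rangle+\omega_j|z_j|^2\Big).
\end{equation}
Consider one summand and drop the index $j$. Put $t:=x_v/f_v$, so that $z=-i\zeta t$. By \eqref{eq:b} and \eqref{eq:omega},
\[
  \langle x,zb\rangle=\big(af_v\cc{x_u}-\cc af_u\cc{x_v}\big)\zeta t
  =a\,\cc{x_u}\,\zeta x_v+\omega\,\cc t\,\zeta t .
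\]
The summand is thus
\[
  2\Re\big(a\,\cc{x_u}\,\zeta x_v\big)+\omega\big(|t+\zeta t|^2-|t|^2\big),
\]
and its second term vanishes because $|1+\zeta|=1$. Since $a_j\zeta_j=h_je^{i\alpha_j}-h_je^{i\alpha_j^\circ}$, the sum in \eqref{eq:expand} equals $\langle x,(T(\alpha)-T(\alpha^\circ))x\rangle$ by \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Suppose $W\geq0$ and fix $\alpha$. Let $X$ be the $n$-dimensional space spanned by orthonormal eigenvectors for the $n$ lowest eigenvalues of $T(\alpha)$. The matrix $A$ has $n-1$ negative eigenvalues, and $y$ depends linearly on $x$. Hence there is a unit vector $x\in X$ for which $y$ is orthogonal to the negative spectral subspace of $A$. For this vector, Lemma~\ref{lem:identity} gives
\[
  \lambda(\alpha)-\lambda^\circ\geq\big\langle x,(T(\alpha)-\lambda^\circ)x\big\rangle
  =\langle y,Ay\rangle+\langle z,Wz\rangle\geq0 .
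\]
This proves (1). Passing from $H$ to $-H$ replaces $n$, $\lambda$ and $W$ by $N+1-n$, $-\lambda$ and $-W$, so (2) follows from (1).
\end{proof}

\section{Real operators: Proof of Theorem~\ref{thm:II}}\label{sec:real}

We follow the plan of \cite[Section 4]{BCCM}: for real $H$, the matrix $W$ is real at corner points and singular at all other critical points. The second fact \cite[Theorem 4.4]{BCCM} was obtained there from the index formula and a case analysis. We instead exhibit a null vector.

\begin{lemma}\label{lem:null}
If $H$ is real, then $Ww=0$, where
\[
  w_j:=2\sin(\alpha_j^\circ)\,e^{-i\alpha_j^\circ}\,\cc{f_{v_j}}\big/f_{v_j}.
\]
In particular, $W$ is singular if $\alpha^\circ\notin\{0,\pi\}^d$.
\end{lemma}

\begin{proof}
We again drop the index $j$. Since $h$ is real, $iaf_vw=(a-\cc a)\cc{f_v}$ and, using \eqref{eq:omega}, $i\cc af_uw=(a-\cc a)\cc{f_u}$. Together with \eqref{eq:b} and \eqref{eq:omega}, this gives
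\[
  wb=(a-\cc a)(\Eb_{u,v}-\Eb_{v,u})\cc f,
  \qquad
  \omega w=i(a-\cc a)\cc{f_u}\,\cc{f_v}=\langle b,\cc f\rangle .
\]
Now restore the index. Because $T_0$ is real, summing the first equation over $j$ yields $Bw=(A-\cc A)\cc f=A\cc f$. The second equation says that $\Omega w=B^*\cc f$. Hence $Ww=(B^*-B^*A^+A)\cc f$, which is zero by the adjoint of \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Changing the sign of $H$ if necessary, let $\alpha^\circ$ be a local minimum. Then $\Re W\geq0$ by Lemma~\ref{lem:HF}, and by Theorem~\ref{thm:I} it suffices to show that $W\geq0$.

(1) At a corner point $A$ and all the $a_j$ are real. The phase of $f$ does not affect $W$, so we may take $f$ real. Then $B$ is purely imaginary by \eqref{eq:b}, and $W=\Re W\geq0$. In the remaining cases we may thus assume that $\alpha^\circ$ is not a corner point, so that $w\neq0$.

(2) If $d\leq2$, the singular matrix $W$ has at most one non-zero eigenvalue, which must equal $\tr W=\tr\Re W\geq0$.

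(3) Here $\Re W>0$. If $W$ had a negative eigenvalue, its eigenvector and $w$ would span a subspace of $\CC^3$ of real dimension four on which $W\leq0$. Since $4+3>6$, this subspace would contain a non-zero $\eta\in\RR^3$. But $\langle\eta,W\eta\rangle=\langle\eta,(\Re W)\eta\rangle>0$.
\end{proof}

\section{Examples}\label{sec:examples}

The proofs of both theorems are now complete. In this section we illustrate Lemma~\ref{lem:identity} and apply it to the converse of Theorem~\ref{thm:I}.

\subsection{An eigenvector with a zero: the honeycomb lattice}

As in \cite[Section 5.1.1]{BCCM}, take on-site energies differing by $q>0$:
\[
  T(\alpha)=\begin{bmatrix}0&\cc{\phi(\alpha)}\\ \phi(\alpha)&q\end{bmatrix},
  \qquad \phi(\alpha)=-1-e^{i\alpha_1}-e^{i\alpha_2}.
\]
At $\alpha^\circ=(2\pi/3,-2\pi/3)$ the lower band has $\lambda^\circ=0$, $f=\eb_1$ and $\Omega=0$. Thus $W=-B^*B/q\leq0$, and $\alpha^\circ$ is a global maximum. In \eqref{eq:yz} we have $Bz=\phi(\alpha)x_1\eb_2$, so \eqref{eq:identity} is just the completed square
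\[
  \langle x,T(\alpha)x\rangle
  =q\,\Big|x_2+\frac{\phi(\alpha)x_1}{q}\Big|^2-\frac{|\phi(\alpha)x_1|^2}{q}.
\]

\subsection{Counterexamples: the test is not necessary}

The condition $W\geq0$ controls a larger family of operators than $T(\alpha)$.

\begin{remark}\label{rem:unitary}
For unitary $r\times r$ matrices $U_1,\dots,U_d$, which need not commute, let
\[
  T(U):=T_0\otimes I+\sum_{j=1}^d\Big(h_j\Eb_{u_j,v_j}\otimes U_j+\cc{h_j}\Eb_{v_j,u_j}\otimes U_j^*\Big).
\]
Lemma~\ref{lem:identity} remains true for $T(U)$, with $\zeta_j:=e^{-i\alpha_j^\circ}U_j-I$. The components of $x$, $y$ and $z$ now lie in $\CC^r$, and $A$, $A^+$, $B$ and $W$ are tensored with the identity. The proof is unchanged once $\cc{x_u}\,\zeta x_v$ and $\cc t\,\zeta t$ are read as inner products in $\CC^r$, because $I+\zeta_j$ still preserves the norm.
\end{remark}

It is therefore enough to find a graph on which matrix phases give a lower energy than scalar ones. Let $m=d+1$ and $F=\{0,1,\dots,m\}$, and consider
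\begin{equation}\label{eq:counter}
  T(\alpha)=\begin{bmatrix}0&p^*\\ p&K^*K\end{bmatrix},
  \qquad p=(e^{i\alpha_1},\dots,e^{i\alpha_d},1)^T,
\end{equation}
where, for $d=3$ and $d=5$ respectively,
\[
  K=\begin{bmatrix}1&1&-\sqrt2&0\\ 1&i&0&-\sqrt2\end{bmatrix},
  \qquad
  K=\begin{bmatrix}1&1&0&-\sqrt2&0&0\\ 0&1&1&0&-\sqrt2&0\\ 1&0&1&0&0&-\sqrt2\end{bmatrix}.
\]
This has the form \eqref{eq:T} with $u_j=j$, $v_j=0$ and $h_j=1$. The non-zero entries of $K^*K$ and the edge $0\sim m$ connect $F$, so Definition~\ref{def:crossing} is satisfied. For $d=5$ the operator $H$ is real.

We chose $K$ so that $K\xi=0$ can be solved with unit vectors $\xi_1,\dots,\xi_m$, but not with unit complex numbers. This idea comes from the known examples of extreme correlation matrices of rank greater than one; see \cite{CV,DJ}.

\begin{proposition}\label{prop:counter}
In both examples, every global minimum $\alpha^\circ$ of $\lambda(\alpha)=\lambda_1(T(\alpha))$ satisfies the hypotheses of Theorem~\ref{thm:I}, but $W$ has a negative eigenvalue.
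\end{proposition}

\begin{proof}
The principal minor of $T(\alpha)$ on $\{0,1\}$ equals $-1$, so $\lambda(\alpha)<0$. The quadratic form of $T(\alpha)$ is non-negative on $\{x_0=0\}$, so no eigenvector for $\lambda(\alpha)$ vanishes at the vertex $0$. Hence $\lambda(\alpha)$ is always simple, $\alpha^\circ$ is a critical point, and \eqref{eq:orient} holds.

We claim that $\lambda^\circ>-\sqrt m$. For $x=(x_0,x')\neq0$,
\[
  \big\langle x,(T(\alpha)+\sqrt m)x\big\rangle
  =\sqrt m\,\big\|x'+x_0p/\sqrt m\big\|^2+\|Kx'\|^2,
\]
which is positive unless $Kp=0$. For $d=3$, $Kp=0$ would give $|p_1+p_2|^2=|p_1+ip_2|^2=2$, and so $\cc{p_1}p_2=0$. For $d=5$ it would make $p_1,p_2,p_3$ pairwise orthogonal in $\CC\cong\RR^2$. Neither is possible, which proves the claim.

On the other hand, there are unit vectors $\xi_1,\dots,\xi_m\in\CC^3$ with $(K\otimes I)\xi=0$. To find them, take $\xi_1,\xi_2$ (and $\xi_3$, if $d=5$) orthonormal and solve for the others. Choose unitaries with $U_j\xi_m=\xi_j$, and let $x=(-\sqrt m\,\xi_m,\xi_1,\dots,\xi_m)$. Then $\|x\|^2=2m$ and $\langle x,T(U)x\rangle=-2m\sqrt m$, so Remark~\ref{rem:unitary} gives
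\[
  \langle y,(A\otimes I)y\rangle+\langle z,(W\otimes I)z\rangle=-2m\big(\sqrt m+\lambda^\circ\big)<0 .
\]
Since $A\geq0$, the matrix $W$ has a negative eigenvalue.
\end{proof}

Changing the sign of $H$ gives global maxima at which $W\leq0$ fails.

\end{document}
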